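\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dm}{d}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\SRM}{SRM}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\setminus}{\smallsetminus}

\title{Recursive spectra of flat theories via unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

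\begin{document}

\begin{abstract}
We give a short proof that the recursive spectrum of a model complete flat strongly minimal theory meets $\omega$ in an initial segment. This implies the theorem of Andrews and Mermelstein on these spectra and excludes the four sets which they left undecided.

Together with the known constructions, this determines all spectra of such theories.
\end{abstract}

\maketitle

\section{Introduction}

A complete theory may have some countable models which can be presented recursively and others which cannot. For a strongly minimal theory $T$ which is not $\aleph_0$-categorical, the pattern is recorded by a subset of $\omega+1$. By Baldwin and Lachlan \cite{BL}, the countable models of $T$, ordered by dimension, form a chain $\M_0\prec\M_1\prec\cdots\prec\M_\omega$ in which only the last model has infinite dimension. The \emph{recursive spectrum} $\SRM(T)$ consists of the indices of the recursively presentable models. Which sets arise in this way has been studied since Goncharov's first example \cite{Go78}. In general, a recursive model need not make the smaller models recursively presentable: Nies \cite{Ni99} realized the spectrum $\set{1}$.

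More can be said when the pregeometry of $T$ is specified. Andrews and Medvedev \cite{AMed} treated the prototypical cases of Zilber's trichotomy in finite signatures. For the flat pregeometries, with which Hrushovski \cite{Udi} refuted the trichotomy, spectra were constructed in \cite{A0n,An11,AM0n}. Andrews and Mermelstein \cite{AM} then proved that for model complete flat theories these are the only spectra, with the possible exceptions of $\set{1}$, $\set{2}$, $\set{0,2}$ and $\set{1,2}$. We give a simpler proof of their theorem, in which the exceptions do not arise.

\begin{theorem}\label{thm:main}
The recursive spectra of model complete flat strongly minimal theories are exactly the following sets:
\begin{itemize}
\item $[0,\alpha)$ for $\alpha\in\omega+2$,
\item $[0,n]\cup\set{\omega}$ for $n\in\omega$, and $\set{\omega}$.
\end{itemize}
\end{theorem}

As in \cite{AM}, that these sets occur is quoted from the earlier constructions, and the task is to show that no others do. We keep the first step of \cite{AM}, which reduces this to finding an infinite $\Sigma^0_1$ subset of a given submodel of a recursive model. There, the subset is generated from sufficiently many \emph{independent} elements. Models of small dimension then need further arguments, which compare circuit sizes with the dimension of the prime model and enumerate the locally finite submodels. We show that sufficiently many \emph{distinct} elements are enough, so all models are handled at once. The reason is that a flat theory is not unimodular, and this can be seen by counting one finite configuration in two ways.

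Section \ref{sec:strategy} contains the recursion theory and Section \ref{sec:closures} the geometry. Both are proved in full, using only basic facts about strongly minimal theories. They are combined in Section \ref{sec:consequences}.

\section{Background}

Theories are complete, and signatures are recursive and, without loss of generality, relational. Throughout, $T$ is strongly minimal and $\U$ is its countable saturated model. Algebraic closure on $\U$ is the \emph{pregeometry of $T$}. Recall that all independent $n$-tuples have the same type, that finite tuples of the same type in $\U$ are conjugate under an automorphism, and that elementary substructures are algebraically closed.

In a pregeometry, $\cl$ denotes closure and $\dm$ denotes dimension. \emph{Points} and \emph{lines} are closed sets of dimension $1$ and $2$ respectively. A \emph{circuit} is a minimal dependent set. The pregeometry is \emph{non-disintegrated} if it has a circuit of size at least $3$.

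\begin{definition}
A pregeometry is \emph{flat} if it is non-disintegrated and every nonempty family $\Sigma=\set{E_1,\dots,E_k}$ of finite dimensional closed sets satisfies
\[
\dm\Big(\bigcup\Sigma\Big)\ \leq\ \Delta(\Sigma):=\sum_{\emptyset\neq s\subseteq\set{1,\dots,k}}(-1)^{|s|+1}\dm\Big(\bigcap_{i\in s}E_i\Big).
\]
We call $T$ flat if its pregeometry is flat.
\end{definition}

For $\bar b$ algebraic over $\bar a$, let $\mult(\bar b/\bar a)$ be the number of realizations of $\tp(\bar b/\bar a)$. The next notion is due to Hrushovski \cite{Unimodular}; see also \cite{KP}.

\begin{definition}
$T$ is \emph{unimodular} if $\mult(\bar a/\bar b)=\mult(\bar b/\bar a)$ whenever $\bar a$ and $\bar b$ are finite independent tuples in $\U$ with $\acl(\bar a)=\acl(\bar b)$.
\end{definition}

We will use it in the following form. Let $S\subseteq\U^r$ be invariant under automorphisms. A list $I$ of coordinates is a \emph{basis for $S$} if, for every $s\in S$, the subtuple $s_I$ is independent and $s\subseteq\acl(s_I)$. The \emph{degree of $S$ over $I$} is the number of $s\in S$ for which $s_I$ equals a prescribed independent tuple. It does not matter which tuple is prescribed.

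\begin{observation}\label{obs:degree}
If $T$ is unimodular, then $S$ has the same degree over any two bases $I,J$. We denote it by $\deg S$.
\end{observation}
\begin{proof}
The degree over $I$ is the sum of $\mult(s/s_I)$, taken over one representative $s$ of each type realized in $S$. We have
\[
\mult(s/s_I)=\mult(s_J/s_I)\cdot\mult(s/s_Is_J),
\]
and by unimodularity the right side is symmetric in $I$ and $J$.
\end{proof}

\section{The main strategy}\label{sec:strategy}

The two lemmas of this section are due to Andrews and Mermelstein \cite[Section 3]{AM}. For the first, we condense their construction into a single search at each stage.

\begin{lemma}\label{lem:down}
Let $\N$ be a recursive model of $T$ and let $\M\preceq\N$. If the universe $M$ of $\M$ is $\Delta^0_2$ and has an infinite $\Sigma^0_1$ subset, then $\M$ is recursively presentable.
\end{lemma}
\begin{proof}
Take the universe of $\N$ to be $\omega$. Fix an infinite recursive $A\subseteq M$ and uniformly recursive sets $M_t\supseteq A$ converging pointwise to $M$. Let $\mathcal L_s$ consist of equality and the symbols of index less than $s$.

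We compute $s$-tuples $\bar u^s$ of distinct elements of $\N$, starting with the empty tuple. Given $\bar u^s$, search for a number $t\geq s$ and a tuple $\bar w$ with the same quantifier-free $\mathcal L_s$-type as $\bar u^s$ such that
\begin{enumerate}[(i)]
\item $w_i=u^s_i$ whenever $u^s_i\in M_t$, and
\item $w_j\in A$ for the least $j$ with $u^s_j\notin M_t$, if there is such a $j$.
\end{enumerate}
Put $t_s=t$, and let $\bar u^{s+1}$ be $\bar w$ followed by the least element of $M_t$ not in $\bar w$.

To see that the search ends, take $t\geq s$ such that $M_t$ agrees with $M$ on $\bar u^s$. If $\bar u^s\subseteq M$, then $\bar w=\bar u^s$ works. Otherwise, let $j$ be as in (ii), and consider the set of all $w_j$ as $\bar w$ ranges over the tuples of the required type satisfying (i). This set is definable over $M$ and contains $u^s_j\notin M=\acl(M)$. So it is cofinite, and it meets $A$.

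The quantifier-free $\mathcal L_s$-types of the $\bar u^s$ form a recursive increasing chain. Their union is therefore the diagram of a recursive structure $\B$ on the set of positions $i\in\omega$.

We claim that $u^s_i$ is eventually constant in $s$, with value $f(i)\in M$. By induction on $i$, beyond some stage we have $u^s_j\in M_{t_s}$ for all $j<i$. If $u^s_i\notin M_{t_s}$ at some later stage, then (ii) moves this entry into $A$, and (i) fixes it forever. If not, then (i) keeps the entry constant, and its value lies in $M_{t_s}$ for all large $s$, hence in $M$. This proves the claim, so $f$ embeds $\B$ into $\M$.

Suppose that $a$ is the least element of $M\setminus\ran(f)$. At all large stages $s$, the set $M_{t_s}$ agrees with $M$ on $[0,a]$, and the elements of $M$ below $a$ occur in $\bar u^s$, hence in $\bar w$. Then $a$ occurs in $\bar u^{s+1}$, and by (i) it never moves again. This contradicts $a\notin\ran(f)$, so $f$ is an isomorphism.
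\end{proof}

\begin{lemma}\label{lem:delta2}
If $T$ is model complete and $\N$ is a recursive model of $T$ of finite dimension, then every algebraically closed subset $M$ of $\N$ is $\Delta^0_2$.
\end{lemma}
\begin{proof}
By model completeness, $z\in\acl(\bar a)$ if and only if there are $r\in\omega$ and an existential formula $\psi(x,\bar a)$ which holds of $z$ and has at most $r$ solutions. This is a $\Sigma^0_2$ condition on $(z,\bar a)$. Let $\bar b$ be a basis of $M$, and extend it by $c_1,\dots,c_k$ to a basis of $\N$. Then $M=\acl(\bar b)$ is $\Sigma^0_2$. So is its complement: by counting dimensions, $z\notin M$ if and only if $c_i\in\acl(\bar b,z,c_1,\dots,c_{i-1})$ for some $i$.
\end{proof}

It remains to find the infinite $\Sigma^0_1$ set required by Lemma \ref{lem:down}.

\section{Infinite closures in every model}\label{sec:closures}

\subsection{Polygons}

A \emph{polygon} in a pregeometry is a cyclic sequence $(v_i)_{i\in\Z/k}$ in which any three consecutive terms are independent. A sequence $(c_i)_{i\in\Z/k}$ is a sequence of \emph{midpoints} for it if each $\set{v_i,c_i,v_{i+1}}$ is a circuit of size $3$.

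The following lemma is our only use of the flatness inequality. It is a relative of the ping-pong lemma of \cite[Section 4.1]{AM}, in which the midpoints alternate between two elements.

\begin{lemma}\label{lem:polygon}
In a flat pregeometry, a polygon lies in the closure of any sequence of midpoints for it.
\end{lemma}
\begin{proof}
Let $F$ be the closure of the midpoints. If $F$ contains one vertex, then it contains the next, and so all of them. Suppose that it contains none. Let $\Sigma$ consist of $F$ and the distinct lines among the $\cl(v_i,v_{i+1})$, and let $\ell$ be the number of these lines. Each of the lines meets $F$ in exactly one point. Hence an intersection of two or more members of $\Sigma$ has dimension at most $1$, and its dimension is the number of points it contains.

Let $P$ range over the points contained in some member of $\Sigma$, and let $n_P$ be the number of members containing $P$. Since $\sum_{j\geq2}(-1)^{j+1}\binom nj=1-n$ for $n\geq 1$,
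\[
\Delta(\Sigma)=\dm(F)+2\ell-\sum_P(n_P-1).
\]
The points in $F$ contribute exactly $\ell$ to the sum. Each point of the form $\cl(v_i)$ lies on at least two of the lines, so for these points $n_P-1\geq n_P/2$. Each line contains at least two such points, so together they contribute at least $\ell$ more. Thus $\Delta(\Sigma)\leq\dm(F)<\dm(\bigcup\Sigma)$, contradicting flatness.
\end{proof}

\subsection{Ladders}

We now show that in a unimodular flat theory there would be too many pairs of hexagons with the same midpoints. The count is modelled on the count of intersection points of plane curves in Hrushovski's work on unimodularity \cite{Unimodular}, which builds on ideas of Zilber. No result of that work is needed.

\begin{lemma}\label{lem:nonuni}
If $T$ is flat, then $T$ is not unimodular.
\end{lemma}
\begin{proof}
Suppose that $T$ is both. We may assume that there is a circuit of size $3$. Indeed, take a circuit of size at least $3$, and name a tuple $\bar p$ consisting of all but three of its elements. The closed sets are now the old closed sets containing $\bar p$, and both sides of the flatness inequality drop by $|\bar p|$. Unimodularity for $\bar a,\bar b$ in the new theory follows from unimodularity for $\bar p\bar a,\bar p\bar b$ in the old one.

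Fix a circuit of size $3$, and call its images under automorphisms of $\U$ \emph{blocks}. All independent pairs are conjugate, so they all lie in the same number $m\geq1$ of blocks. This number is finite, because the third element of such a block realizes one of at most six algebraic types over the pair. We apply Observation \ref{obs:degree} to three invariant sets.

\medskip
\noindent\textbf{Hexagons.} Let $H$ be the set of pairs $(\bar v,\bar c)$ of tuples indexed by $\Z/6$ such that $\bar c$ is independent and each $\set{v_i,c_i,v_{i+1}}$ is a block. Since $\bar c\subseteq\acl(\bar v)$ and the two tuples have the same length, both are bases for $H$. Given $\bar v$, there are at most $m$ choices for each $c_i$. Hence
\begin{equation}\label{eq:H}
\deg H\leq m^6.
\end{equation}

\medskip
\noindent\textbf{Ladders.} Let $L$ be the set of tuples $(x_0,\dots,x_3,y_0,\dots,y_3,a_1,a_2,a_3)$ such that $(x_0,y_0,\bar a)$ is independent, and $\set{x_{i-1},a_i,x_i}$ and $\set{y_{i-1},a_i,y_i}$ are blocks for $i=1,2,3$. We call such a tuple a \emph{ladder} with \emph{ends} $\bar e=(x_0,y_0,x_3,y_3)$; see Figure \ref{fig:ladder}.

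\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \k in {1,2,3}{
 \filldraw[fill=gray!20] (2*\k-2,1)--(2*\k,1)--(2*\k-1,0)--cycle;
 \filldraw[fill=gray!20] (2*\k-2,-1)--(2*\k,-1)--(2*\k-1,0)--cycle;
 \fill (2*\k-1,0) circle (2pt) node[right=4pt] {$a_{\k}$};
}
\foreach \k in {0,1,2,3}{
 \fill (2*\k,1) circle (2pt) node[above] {$x_{\k}$};
 \fill (2*\k,-1) circle (2pt) node[below] {$y_{\k}$};
}
\end{tikzpicture}
\caption{A ladder. The shaded triangles are blocks.}
\label{fig:ladder}
\end{figure}

The $x_i$ are interalgebraic over $\bar a$, as are the $y_j$. So
\begin{equation}\label{eq:bases}
(x_i,y_j,a_1,a_2,a_3)\text{ is a basis for $L$, for all $i,j$.}
\end{equation}
Given $(x_0,y_0,\bar a)$, we can choose the other six elements in turn, each in exactly $m$ ways. Thus $\deg L=m^6$.

By \eqref{eq:bases}, $(a_2,x_2,a_3,y_2)$ is a polygon. It has midpoints $(x_1,x_3,y_3,y_1)$, all of which lie in $\acl(\bar e,a_1)$. By Lemma \ref{lem:polygon}, $\acl(\bar e,a_1)$ contains the whole ladder, which has dimension $5$. So $(\bar e,a_1)$ is a basis for $L$. By \eqref{eq:bases}, the mirror image of a ladder is a ladder, so $(\bar e,a_3)$ is a basis as well.

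\medskip
\noindent\textbf{Double ladders.} Let $D$ be the set of pairs of ladders $(\bar x,\bar y,\bar a)$, $(\bar x',\bar y',\bar a')$ with the same ends $\bar e$ such that $(\bar e,a_1,a_1')$ is independent. This $6$-tuple is a basis for $D$, and given it we may choose the two ladders separately. Hence
\begin{equation}\label{eq:D}
\deg D=(\deg L)^2=m^{12}.
\end{equation}
The $6$-tuple $(\bar e,a_3,a_3')$ spans both ladders, so it too is a basis for $D$. Now put
\begin{align*}
\bar v&=(x_0,x_1,x_2,x_3,x_2',x_1'),\\
\bar w&=(y_0,y_1,y_2,y_3,y_2',y_1'),\\
\bar c&=(a_1,a_2,a_3,a_3',a_2',a_1').
\end{align*}
Each $\set{v_i,c_i,v_{i+1}}$ is a block, so $(v_{i-1},v_i,v_{i+1})$ has the same closure as $(c_{i-1},v_i,c_i)$. The latter triple is independent. For $v_i=x_0$ it is part of $(\bar e,a_1,a_1')$, for $v_i=x_3$ it is part of $(\bar e,a_3,a_3')$, and otherwise it is part of a basis \eqref{eq:bases} of one of the two ladders. Thus $\bar v$ is a polygon with midpoints $\bar c$, and likewise so is $\bar w$. By Lemma \ref{lem:polygon}, the $6$-tuple $\bar c$ spans both ladders, so it is a basis for $D$.

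Given $\bar c$, a member of $D$ is determined by the two members $(\bar v,\bar c)$ and $(\bar w,\bar c)$ of $H$. These are distinct, because $x_0\neq y_0$. So \eqref{eq:H} gives $\deg D\leq m^6(m^6-1)$, contradicting \eqref{eq:D}.
\end{proof}

\subsection{Closing under a formula}

For a formula $\theta(\bar x,\bar y)$, call a subset $X$ of a model \emph{$\theta$-closed} if $\bar b\subseteq X$ whenever $\bar a\subseteq X$ and $\theta(\bar a,\bar b)$ holds. Let $\Lambda_\theta(Y)$ be the least $\theta$-closed set containing $Y$. This is a variant, for tuples, of the formula-closure of \cite{AM}. The next proof adapts the double count by which Pillay \cite[Corollary 1.2]{Pillay} shows that pseudofinite strongly minimal structures are unimodular.

\begin{lemma}\label{lem:closure}
If $T$ is not unimodular, then there are a formula $\theta$ and $K\in\omega$ with the following property. For every subset $Y$ of a model of $T$ with $|Y|>K$, the set $\Lambda_\theta(Y)$ is an infinite subset of $\acl(Y)$.
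\end{lemma}
\begin{proof}
Take interalgebraic independent $n$-tuples $\bar a,\bar b$ with
\[
k=\mult(\bar b/\bar a)>\mult(\bar a/\bar b)=l.
\]
Choose $\theta_0\in\tp(\bar a,\bar b)$ such that $\theta_0(\bar a,\bar y)$ has $k$ solutions and $\theta_0(\bar x,\bar b)$ has $l$ solutions. Put
\[
\theta(\bar x,\bar y):=\theta_0(\bar x,\bar y)\wedge\exists^{\leq k}\bar z\,\theta_0(\bar x,\bar z)\wedge\exists^{\leq l}\bar z\,\theta_0(\bar z,\bar y).
\]
In any model, $\theta$ defines a directed graph on $n$-tuples with out-degrees at most $k$ and in-degrees at most $l$. In particular, $\Lambda_\theta(Y)\subseteq\acl(Y)$. Since $\theta(\bar a,\bar b)$ holds, $\bar a$ has out-degree exactly $k$, and hence so does every independent $n$-tuple.

A tuple of out-degree less than $k$ is therefore dependent. So it satisfies a formula which, for some $i$ and $r$, allows at most $r$ values of $x_i$ for each choice of the other $n-1$ coordinates. By compactness, finitely many such formulas cover all tuples of out-degree less than $k$. Thus there is a constant $C$ such that, for any finite set $X$, at most $C|X|^{n-1}$ tuples in $X^n$ have out-degree less than $k$.

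If $X$ is finite, nonempty and $\theta$-closed, then counting the edges within $X^n$ by their tails and by their heads gives
\[
k\big(|X|^n-C|X|^{n-1}\big)\leq l|X|^n.
\]
As $k>l$, this forces $|X|\leq kC$. Take $K=kC$.
\end{proof}

\section{Recursion theoretic consequences}\label{sec:consequences}

\begin{theorem}\label{thm:down}
Let $T$ be a model complete strongly minimal theory which is not unimodular. Then $\SRM(T)\cap\omega$ is an initial segment of $\omega$.
\end{theorem}
\begin{proof}
Let $j<k<\omega$, let $\N$ be a recursive copy of $\M_k$, and let $\M\preceq\N$ be a copy of $\M_j$. By Lemma \ref{lem:delta2}, its universe $M$ is $\Delta^0_2$. Take $\theta$ and $K$ from Lemma \ref{lem:closure}, and let $Y$ consist of any $K+1$ elements of $M$. Then $\Lambda_\theta(Y)$, computed in $\N$, is an infinite subset of $M$. It is $\Sigma^0_1$, because $\theta$ is equivalent to an existential formula. By Lemma \ref{lem:down}, $j\in\SRM(T)$.
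\end{proof}

\begin{remark}
Hrushovski \cite{Unimodular} proved that unimodular strongly minimal theories are locally modular. So Theorem \ref{thm:down} applies to every model complete strongly minimal theory which is not locally modular. For flat theories we use only Lemma \ref{lem:nonuni}.
\end{remark}

The main theorem follows.

\begin{mainagain}
The recursive spectra of model complete flat strongly minimal theories are exactly the following sets:
\begin{itemize}
\item $[0,\alpha)$ for $\alpha\in\omega+2$,
\item $[0,n]\cup\set{\omega}$ for $n\in\omega$, and $\set{\omega}$.
\end{itemize}
\end{mainagain}
\begin{proof}
These are precisely the subsets of $\omega+1$ which meet $\omega$ in an initial segment. By Lemma \ref{lem:nonuni} and Theorem \ref{thm:down}, every spectrum of a model complete flat strongly minimal theory is among them. In particular, none of $\set1$, $\set2$, $\set{0,2}$, $\set{1,2}$ is such a spectrum.

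Conversely, each listed set is the spectrum of a model complete flat strongly minimal theory already in the literature. The sets $[0,\alpha)$ are realized in \cite{A0n}, the set $\set\omega$ in \cite[Theorem 30]{An11}, and the sets $[0,n]\cup\set\omega$ in \cite{AM0n}. The first two papers do not state flatness and model completeness. As explained at the end of \cite{AM}, these properties follow from \cite[Lemma 2.23 and Corollary 2.24]{AM0n}, by which the generic structures of the amalgamation classes of \cite[Section 2]{AM0n} have flat model complete theories. The reduct taken in \cite{An11} keeps both properties, since the omitted relations are existentially and universally definable in it.
\end{proof}

\end{document}
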